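\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal{P}}

\title[Invariant pluriclosed flow and trivial canonical bundle]
{Invariant pluriclosed flow on compact quotients with trivial canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E30; Secondary 53C55, 53C30}
\keywords{Pluriclosed flow, solvmanifolds, SKT metrics, balanced metrics}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Fino and Vezzoni that invariant
solutions of the pluriclosed flow on $6$-dimensional solvmanifolds with
holomorphically trivial canonical bundle exist for all positive times. The
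proof is one differential inequality between the trace and the determinant of
the metric, and it works on compact quotients of arbitrary Lie groups, in every
dimension. The same inequality recovers their results on the coexistence of
SKT and balanced metrics.
\end{abstract}

\maketitle

\section{Introduction}

Two of the most studied ways of weakening the K\"ahler condition on a Hermitian
metric $\omega$ are the {\em SKT} (or {\em pluriclosed}) condition
$\partial\bar\partial\omega=0$ and the {\em balanced} condition $d^*\omega=0$.
The first is preserved by the {\em pluriclosed flow} of Streets and Tian
\cite{ST1,ST2}, which extends the K\"ahler--Ricci flow. Many examples live on
compact quotients $M=\Gamma\backslash G$ of a connected Lie group by a discrete
subgroup. Such a quotient is a {\em solvmanifold} (a {\em nilmanifold}) if $G$
is simply connected and solvable (nilpotent), and a tensor on $M$ is
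{\em invariant} if its lift to $G$ is left-invariant.

Fino and Vezzoni proved in \cite[Theorem 4.8]{FV1} that, on a $6$-dimensional
solvmanifold with an invariant complex structure and holomorphically trivial
canonical bundle, no invariant solution of the flow becomes singular in finite
time. They rely on the bracket flow analysis of \cite{EFV} for nilpotent
groups. For the other groups they use the classification in \cite{FOU} and
study the resulting systems of ODEs one at a time. After the work of Arroyo and
Lafuente \cite{AL} on almost abelian groups, Fusi, Lafuente and Stanfield
\cite{FLS} extended the result to all solvmanifolds. Their proof needs no
classification. It passes by a gauge transformation to the generalized Ricci
flow, develops a bracket flow for the latter, and shows that the generalized
scalar curvature blows up at a finite singular time. Non-invariant initial data
are treated by parabolic estimates in \cite{FSV} on some classes of
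solvmanifolds, and in \cite{S2} on K\"ahler manifolds.

In this note we prove the theorem of Fino and Vezzoni by means of an
integration by parts and the Cauchy--Schwarz inequality (Theorem \ref{main}).
No classification, bracket flow, gauge transformation or blow-up criterion is
involved, and neither the dimension nor the solvability of $G$ plays any role.

The closest arguments we know are those of Fino and Vezzoni \cite{FV2} and of
Kwong \cite{K}, where $M$ is assumed to carry a balanced metric. There the
determinant of the evolving metric is nondecreasing, by a formula of Streets
\cite[Lemma 6.1]{S1}, while its trace with respect to the balanced metric is
constant. We use the same two quantities. Without a balanced metric the trace
can be unbounded, and the new observation is that {\em the growth of its square
root is controlled by the growth of the logarithm of the determinant}. Since a
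square root outgrows a logarithm, neither quantity can blow up in finite time.

In the final section we explain how the other two theorems of \cite{FV1}, on
manifolds having both an SKT and a balanced metric, follow from the same
computation.

\section{The Ricci forms of the Chern and Bismut connections}

This section only fixes conventions. Let $(M,J,g)$ be a Hermitian manifold of
complex dimension $n$. We identify $g$ with the form
$\omega=g(J\cdot,\cdot)=i\sum g_{j\bar k}\,dz^j\wedge d\bar z^k$ and we put
$$
\eta_\omega=d^*\omega=-*d*\omega\,,
$$
where $*$ is the Hodge operator of $\omega$ itself. The trace of a real
$2$-form $\beta$ is
$$
\tr_\omega\beta=\langle\beta,\omega\rangle_\omega
=\frac{n\,\beta\wedge\omega^{n-1}}{\omega^n}\,,
$$
and it depends only on the component $\beta^{1,1}$.

The Ricci forms of the Chern connection $\nabla^C$ and of the Bismut connection
$\nabla^B$ are given by the classical formulas (see e.g. \cite{AI})
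\begin{equation}\label{ricci}
\rho^C=-i\partial\bar\partial\log\det(g_{j\bar k})\,,\qquad
\rho^B=\rho^C-d\eta_\omega\,.
\end{equation}
The second one is obtained by taking a trace in
$$
g(\nabla^B_XY-\nabla^C_XY,Z)=\tfrac12\,d\omega(JX,JY,JZ)+\tfrac12\,d\omega(JX,Y,Z)\,.
$$
Indeed, if $\{e_k,Je_k\}$ is an orthonormal frame, the complex trace of
$\nabla^B_X-\nabla^C_X$ is $i\sum_k d\omega(JX,e_k,Je_k)=i\,\eta_\omega(X)$,
and the Ricci form is $i$ times the curvature induced on $\Lambda^nT^{1,0}M$.

The pluriclosed flow is the equation
\begin{equation}\label{PCF}
\partial_t\omega=-(\rho^B)^{1,1}=(d\eta_\omega)^{1,1}-\rho^C\,,\qquad
\omega(0)=\omega_0\,.
\end{equation}
Its right-hand side is $\partial\bar\partial$-closed, so a solution which
starts at an SKT metric remains SKT. For $M$ compact and $\omega_0$ SKT the
solution is unique \cite{ST1}.

\section{Long-time existence for invariant metrics}

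From now on $M=\Gamma\backslash G$ is a compact quotient of a connected Lie
group by a discrete subgroup, and $J$ is an invariant complex structure.
Invariant forms have constant coefficients in an invariant frame, so the
invariant Hermitian metrics form an open cone $\cP$ in the finite-dimensional
space of invariant real $(1,1)$-forms. For $\omega\in\cP$ the forms
$\eta_\omega$ and $\rho^C$ are invariant and depend smoothly on $\omega$.

\subsection{Two consequences of compactness}
Both parts of the next lemma are well known. For instance, the first is the
computation behind \cite[Proposition 2.1]{K}.

\begin{lemma}\label{lem}
Let $\omega\in\cP$.
\begin{enumerate}
\item[(a)] For every invariant real $1$-form $\alpha$ we have
$\tr_\omega d\alpha=\langle\alpha,\eta_\omega\rangle_\omega$.
\item[(b)] If the canonical bundle of $(M,J)$ is holomorphically trivial, then
$\rho^C=0$.
\end{enumerate}
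\end{lemma}

\begin{proof}
(a) The functions $\langle d\alpha,\omega\rangle_\omega$ and
$\langle\alpha,d^*\omega\rangle_\omega$ are constant and have the same integral
over $M$.

(b) If $\Omega$ is a nowhere vanishing holomorphic $n$-form, then
$\rho^C=i\partial\bar\partial\log|\Omega|^2_\omega$ by \eqref{ricci}. Thus
$\rho^C\le0$ at a maximum point of $|\Omega|_\omega$ and $\rho^C\geq0$ at a
minimum point. Since $\rho^C$ is invariant, both inequalities hold everywhere.
\end{proof}

\subsection{The flow on quotients with trivial canonical bundle}
The case of the following statement in which $G$ is solvable and $n=3$ is
\cite[Theorem 4.8]{FV1}.

\begin{theorem}\label{main}
Let $M=\Gamma\backslash G$ be a compact quotient of a connected Lie group, with
an invariant complex structure whose canonical bundle is holomorphically
trivial. For every invariant Hermitian metric $\omega_0$, equation \eqref{PCF}
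has an invariant solution defined on $[0,\infty)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem}(b), on $\cP$ equation \eqref{PCF} is the ODE
$$
\dot\omega=(d\eta)^{1,1}\,,\qquad \eta=\eta_\omega\,.
$$
Let $\omega(t)$, $t\in[0,T)$, be its maximal solution. Fix any $\sigma\in\cP$,
for instance $\sigma=\omega_0$, and let $c$ be the constant
$|\eta_\sigma|_\sigma$. Denoting by $\lambda_1,\dots,\lambda_n>0$ the
eigenvalues of $\omega$ with respect to $\sigma$, we set
$$
u=\tr_\sigma\omega=\sum_k\lambda_k\,,\qquad
v=\log\frac{\omega^n}{\sigma^n}=\sum_k\log\lambda_k\,.
$$
Since $\omega\le u\,\sigma$, the dual norms on $1$-forms satisfy
$|\cdot|_\sigma\le\sqrt u\,|\cdot|_\omega$. We apply Lemma \ref{lem}(a) with
$\alpha=\eta$, first to the metric $\omega$ and then to the metric $\sigma$:
\begin{equation}\label{uv}
\dot v=\tr_\omega d\eta=|\eta|^2_\omega\,,\qquad
\dot u=\tr_\sigma d\eta=\langle\eta,\eta_\sigma\rangle_\sigma
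\le c\sqrt u\,|\eta|_\omega\,.
\end{equation}
Therefore the function $F=4\sqrt u-v$ satisfies
\begin{equation}\label{key}
\dot F\le 2c\,|\eta|_\omega-|\eta|_\omega^2\le c^2\,.
\end{equation}
As $\lambda_k\le u$ for every $k$, it follows that
\begin{equation}\label{bound}
\sum_{k=1}^n\Big(\frac4n\sqrt{\lambda_k}-\log\lambda_k\Big)
\le F(t)\le F(0)+c^2t\,.
\end{equation}
The function $\frac4n\sqrt x-\log x$ is bounded below on $(0,\infty)$ and tends
to $+\infty$ both as $x\to0$ and as $x\to\infty$. If $T$ were finite,
\eqref{bound} would give a constant $C$ such that
$C^{-1}\sigma\le\omega(t)\le C\sigma$ on $[0,T)$. The solution would then stay
in a compact subset of $\cP$, and so it would extend beyond $T$. Hence
$T=\infty$.
\end{proof}

\begin{rem}
The holomorphic volume form is not required to be invariant. This makes a
difference: the classification in \cite{FOU} concerns closed invariant
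$(3,0)$-forms, whereas Andrada and Tolcachier \cite{AT} found solvmanifolds
whose canonical bundle is trivialized only by non-invariant sections. On the
other hand, the proof does use $\rho^C=0$, so it does not recover the result of
\cite{FLS} for arbitrary solvmanifolds.
\end{rem}

\begin{ex}[A nilmanifold on which the trace is unbounded]
Consider the product of the Kodaira--Thurston surface with an elliptic curve
(compare \cite[Example 4.5]{FV1}). It has an invariant coframe with
$de^1=\dots=de^5=0$ and $de^6=e^{12}$, and $Je_{2k-1}=e_{2k}$. For
$\omega=x\,e^{12}+e^{34}+e^{56}$, Lemma \ref{lem}(a) gives
$\eta_\omega=x^{-1}e^6$, so the flow is $\dot x=1/x$. The solution with
$x(0)=1$ is $x=\sqrt{1+2t}$. Both $u$ and $v$ tend to infinity, so the bounds
on the metric in the proof of Theorem \ref{main} cannot be uniform in time.
\end{ex}

\section{Coexistence of SKT and balanced metrics}

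The constant $c$ in \eqref{key} vanishes exactly when $\sigma$ is balanced. To
exploit this we recall two standard results, neither of which was needed above.

\begin{theorem}[Fino--Grantcharov \cite{FG}, Ugarte \cite{U}]\label{sym}
Let $M=\Gamma\backslash G$ be a compact quotient with an invariant complex
structure. If $M$ carries a balanced (respectively SKT) metric, then it carries
an invariant balanced (respectively SKT) metric.
\end{theorem}

\begin{theorem}[Alexandrov--Ivanov \cite{AI}]\label{both}
If one and the same Hermitian metric is SKT and balanced, then it is K\"ahler.
\end{theorem}

\begin{cor}[Fino--Vezzoni \cite{FV1,FV2}]\label{cor}
Let $(M,J)$ be as in Theorem $\ref{main}$. If it carries an SKT metric and a
balanced metric, then it carries a K\"ahler metric.
\end{cor}

\begin{proof}
By Theorem \ref{sym}, in the proof of Theorem \ref{main} we may take $\omega_0$
SKT and $\sigma$ balanced. Then $c=0$, and by \eqref{bound} the SKT metrics
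$\omega(t)$, $t\geq0$, lie in a compact subset of $\cP$. In particular $v$ is
bounded, so $\int_0^\infty|\eta|^2_\omega\,dt<\infty$ by \eqref{uv}. Hence
there are times $t_j\to\infty$ along which $|\eta|_\omega\to0$ and
$\omega(t_j)$ converges in $\cP$. The limit is SKT and balanced, and Theorem
\ref{both} applies.
\end{proof}

Nilmanifolds with an invariant complex structure have holomorphically trivial
canonical bundle \cite{Sa}, and they can be K\"ahler only if $G$ is abelian
\cite{BG}. So Corollary \ref{cor} contains \cite[Theorems 6.3 and 6.4]{FV1}.
We include it for completeness and claim no novelty for it. Its proof is a
variant of those in \cite{FV2,K}, and Kwong \cite{K} removes the assumption on
the canonical bundle by maximizing the determinant directly. Proofs of the
corresponding statement for all compact complex manifolds, conjectured in
\cite{FV1}, have recently been announced in \cite{P1,P2}.

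\end{document}
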